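\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,array}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{How Much Information Surplus Can Static Fees Capture?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts fixed fees for reports on independent alternatives. A buyer purchases reports sequentially and may also choose without inspection. For binary priors, Zhang, Liu, and Wang showed that such fees capture one third of the information surplus and asked whether more is always possible. We prove a guarantee of $1/(1+\ln2)\approx0.591$ and show that no guarantee can exceed $e/(2e-1)\approx0.613$. A share of one half is attainable in polynomial time. For identical priors, we extend the optimality of a common fee from one selection to any number of selections. Finally, we show that the worst-case ratio of adaptive to static revenue is exactly $1+\ln n$ for every number $n\ge2$ of alternatives.
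\end{abstract}

\section{Introduction}

A platform that helps a shopping agent compare offers can charge for information about them. In the simplest arrangement, each offer has a report with a posted fee. The agent buys reports one at a time and eventually makes a choice, possibly of an offer that it never investigated. Chawla, Christou, Dang, and Huang~\cite{chawla2026} introduced the seller's problem in this setting, and Zhang, Liu, and Wang~\cite{zhang2026} developed its theory under \emph{nonobligatory inspection}.

The most the seller can hope to earn is the \emph{information surplus} $\Delta$, the amount by which full information improves the buyer's expected choice. An access charge collects all of it. Fixed per-report fees generally cannot, because the buyer skips the reports that earlier observations have made unattractive. With general priors, the loss can be logarithmic in the number of alternatives. With binary (two-point) priors, at least $\Delta/3$ survives~\cite{zhang2026}. That paper leaves open whether a larger share can be guaranteed, and gives no upper bound on the share. The obstacle in both directions is that the buyer's response to a general fee vector follows no index rule.

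\subsection{Results and approach}

We strengthen each of the three revenue theorems of~\cite{zhang2026}. Table~\ref{tab:results} gives the comparison.

\begin{table}[t]
\centering
\caption{Static pricing for $n$ independent alternatives.}
\label{tab:results}
\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Priors} & \textbf{Zhang, Liu, and Wang} & \textbf{This paper}\\
\midrule
Identical & A common fee is optimal for one selection. & A common fee is optimal for any number of selections (Theorem~\ref{thm:uniform}).\\
\addlinespace
Binary & Revenue $\Delta/3$ in polynomial time. & The best guaranteed share lies between $0.5906$ and $0.6127$ (Theorems~\ref{thm:main} and~\ref{thm:upper}). Revenue $\Delta/2$ in polynomial time (Theorem~\ref{thm:half}).\\
\addlinespace
General & The adaptivity gap is $(1+o(1))\ln n$ and at most $1+\ln n$. & The gap equals $1+\ln n$ (Theorem~\ref{thm:gap}).\\
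\bottomrule
\end{tabularx}
\end{table}

Our main result is that static fees earn at least $\Delta/(1+\ln2)$ for binary priors (Theorem~\ref{thm:main}). The proof uses one fee vector and never solves the buyer's problem explicitly. We charge a target amount $p$ for the report on the alternative with the highest mean. The other reports are priced recursively, in decreasing order of their high values, at the full gain that a high outcome would bring. If this vector earns less than $p$, then it leaves the buyer no surplus, and identifying the best alternative costs less than $2p$ in expectation. A proportional discount of at most one half then earns the target. The same proof gives the factor $1+\ln(d+2)$ when $d$ of the other alternatives have arbitrary priors.

The binary guarantee is within $4\%$ of the best possible. We construct instances on which every static fee vector earns at most an $e/(2e-1)+o(1)$ share (Theorem~\ref{thm:upper}). We do not determine the exact constant. Computing the fees behind the main guarantee requires solving search problems, and we do not claim that this takes polynomial time. A closed-form variant earns $\Delta/2$ (Theorem~\ref{thm:half}).

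For identical priors, we show that a common fee remains optimal when the buyer selects any $k$ of the $n$ alternatives (Theorem~\ref{thm:uniform}). With one selection, poor observations suppress demand only for the last report. With several, they can end the search much earlier. A counting argument shows that later reports are nevertheless always more sensitive to price. We also construct identical priors for which the known upper bound $1+\ln n$ on the gain from adaptive pricing is tight at every $n$ (Theorem~\ref{thm:gap}).

\subsection{Related work}

Weitzman~\cite{weitzman1979} solved sequential search when selection requires inspection. The nonobligatory variant~\cite{doval2018,beyhaghi2019} is NP-hard~\cite{fu2023} and has approximation schemes~\cite{fu2023,beyhaghi2023}, recently extended to several selections~\cite{beyhaghi2026}. These papers take inspection costs as given.

For binary priors, Chawla et al.~\cite{chawla2026} obtain $\Delta/2$ by disclosing some values and choosing the remaining prices afterwards. Our fees exceed this share although they are all fixed in advance. We borrow three ideas. Pricing binary reports against a blind reserve comes from~\cite{chawla2026,zhang2026}. So does the merging of adjacent price groups; our addition is the demand comparison that makes it work for several selections. Integrating demand along a ray of prices is the method behind the logarithmic bound in~\cite{zhang2026}, and it appears earlier in item pricing~\cite{balcan2008,chawla2019}. What is new here is a ray on which this method loses only a small constant.

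\medskip
\noindent\textbf{Organization.}\enspace
After the definitions in Section~\ref{sec:model}, we treat identical priors in Section~\ref{sec:uniform}, binary priors in Section~\ref{sec:binary}, and adaptive pricing in Section~\ref{sec:gap}. Section~\ref{sec:discussion} lists what remains unresolved. Deferred proofs appear in the appendices.

\section{Model and benchmarks}
\label{sec:model}

We use the model of~\cite{zhang2026}. The values $X_1,\ldots,X_n$, with $n\ge2$, are independent and nonnegative. Their distributions are public and have finite means $\mu_i$, labeled so that $m=\mu_1$ is the largest. The seller fixes fees $p_i\in[0,\infty]$, and paying $p_i$ reveals $X_i$. At any time the buyer may stop and take either a revealed value or an uninspected alternative. The latter is a \emph{blind choice} and is worth its mean. The buyer selects one alternative, except in Section~\ref{sec:uniform}.

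Utility is the expected selected value minus expected payments. Ties are resolved for the seller, so the revenue $R(\mathbf p)$ is the largest expected payment of a utility-maximizing policy. We write
\[
\OPT_{\st}=\sup_{\mathbf p}R(\mathbf p),\qquad \Delta=\E[\max_iX_i]-m.
\]
Utility is always at least $m$, so $\OPT_{\st}\le\Delta$. A \emph{binary} alternative takes a high value $h_i$ with probability $\theta_i>0$ and a low value $l_i\le h_i$ otherwise. Constants are binary, with $\theta_i=1$ and $l_i=h_i$.

Let $J(S,y)$ be the optimal continuation utility when the alternatives in $S$ are uninspected and a fallback $y\ge0$ is available:
\[
J(S,y)=\max\Bigl\{y,\ \max_{i\in S}\mu_i,\ \max_{i\in S}\bigl(\E[J(S\setminus\{i\},\max\{y,X_i\})]-p_i\bigr)\Bigr\}.
\]
This function is nondecreasing in $S$ and $y$. For a binary alternative $i\in S$,
\begin{align}
J(S\setminus\{i\},\max\{y,l_i\})&\le J(S,y),\label{eq:low}\\
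J(S\setminus\{i\},y)&=J(S,y)\quad\text{if }h_i\le y.\label{eq:irrelevant}
\end{align}
The first relation holds because keeping $i$ blind supplies a fallback $\mu_i\ge l_i$. The second holds because $i$ cannot improve on $y$ and says nothing about the other values.

The following lemma turns a fee vector into a revenue guarantee. Call a policy \emph{efficient} if it always selects an alternative of maximum realized value.

\begin{lemma}[Proportional discounts]
\label{lem:discount}
Suppose a finite fee vector $\mathbf p$ gives optimal utility $m$, and some efficient policy has expected payment at most $C$. Then, for every $s_0\in(0,1]$,
\[
\Delta\le s_0C+\ln(1/s_0)\sup_{s_0\le s\le1}R(s\mathbf p).
\]
\end{lemma}

At a deep discount, the efficient policy gives the buyer most of the surplus. At full price, the buyer keeps none. Utility can fall between these points only if the buyer is paying. Appendix~\ref{app:discount} contains the calculation.

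\section{Uniform pricing with several selections}
\label{sec:uniform}

In this section the buyer selects $k$ alternatives, inspected or not, and receives the sum of their values. The case $k=1$ of the next result is~\cite[Theorem~3.1]{zhang2026}.

\begin{theorem}[A common fee for any number of selections]
\label{thm:uniform}
Let the $n$ values be independent copies of a nonnegative variable $X$ with finite mean, and let $1\le k<n$. Some common fee maximizes revenue over all static fee vectors.
\end{theorem}

\subsection{Buyer response and revenue}

Put $\mu=\E[X]$ and $c=\E[(X-\mu)^+]$, where $x^+=\max\{x,0\}$. If $c=0$, all revenues vanish, so assume $c>0$. For $0<p\le c$, define $\ell(p)\le\mu\le g(p)$ by
\[
\E[(\ell(p)-X)^+]=p=\E[(X-g(p))^+].
\]
Call a draw \emph{good} if it exceeds $g(p)$ and \emph{bad} if it is below $\ell(p)$. Their probabilities $u(p)$ and $z(p)$ are nondecreasing in $p$; set $u(0)=z(0)=0$.

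Search ends once the buyer has found $k$ alternatives to accept or $n-k$ to reject. Among $r\le n-1$ draws these two events are disjoint. The probability that neither occurs is therefore
\begin{equation}
P_r(u,z)=1-\Prb[\Bin(r,u)\ge k]-\Prb[\Bin(r,z)\ge n-k].
\label{eq:survival}
\end{equation}
We abbreviate $P_r(u(p),z(p))$ to $P_r(p)$.

\begin{proposition}[Revenue with $k$ selections]
\label{prop:revenue}
For sorted fees $p_1\le\cdots\le p_n$,
\[
R(\mathbf p)=\sum_{j:\,p_j\le c}p_jP_{j-1}(p_j).
\]
\end{proposition}

Appendix~\ref{app:uniform} proves the formula by showing that the buyer inspects in order of price and needs to look only one step ahead.

\subsection{Comparing demand and merging prices}

For $k=1$, the last term of~\eqref{eq:survival} affects only the final report, and~\cite{zhang2026} handles it as a separate correction. In general it affects $k$ reports, so we compare the full purchase probabilities.

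\begin{lemma}[Later demand is more sensitive]
\label{lem:ratio}
If $0\le r<r'\le n-1$ and $0\le a<b\le c$, then
$P_{r'}(b)P_r(a)\le P_{r'}(a)P_r(b)$.
\end{lemma}

\begin{proof}
By continuity of the polynomials $P_r(u,z)$, it suffices to show that $P_{r+1}/P_r$ is nonincreasing in each variable on the region $u,z>0$, $u+z<1$, for $r\le n-2$. All the $P_r$ are positive there. Exchanging $(u,k)$ with $(z,n-k)$ reduces the claim to the variable $u$.

Let $\lambda_r=-\partial P_r/\partial u$. We need $\lambda_{r+1}/P_{r+1}\ge\lambda_r/P_r$. For $r<k$ this holds because $\lambda_r=0\le\lambda_{r+1}$. For $r\ge k$,
\[
\lambda_r=k\binom rk u^{k-1}(1-u)^{r-k},\qquad
\frac{\lambda_{r+1}}{\lambda_r}=\frac{(r+1)(1-u)}{r+1-k}.
\]
Say that a list of draws \emph{survives} if it has fewer than $k$ good and fewer than $n-k$ bad entries. In a list of $r+1$ draws, count the entries that are not good and whose deletion leaves a surviving list. The expected count is $(r+1)(1-u)P_r$. If the whole list survives, the count is at least $r+2-k$. Hence
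\[
\frac{P_{r+1}}{P_r}\le\frac{(r+1)(1-u)}{r+2-k}\le\frac{\lambda_{r+1}}{\lambda_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Sort the fees. By Proposition~\ref{prop:revenue}, lowering every fee above $c$ to $c$ loses no revenue. Suppose $a<b$ are consecutive fee levels. Let $A(t)$ and $B(t)$ be the sums of $P_{j-1}(t)$ over the positions priced at $a$ and at $b$, respectively. Summing Lemma~\ref{lem:ratio} gives $B(b)A(a)\le B(a)A(b)$.

If $bA(b)\ge aA(a)$, raise the first group to $b$. Otherwise $A(a)>0$ and
\[
bB(b)A(a)\le bA(b)B(a)\le aA(a)B(a),
\]
so $bB(b)\le aB(a)$, and we lower the second group to $a$. Either step keeps the fees sorted, loses no revenue, and removes one level. We eventually reach a common fee.

The thresholds are continuous and good and bad draws are defined by strict inequalities. Thus $u$ and $z$ are left-continuous, and each $P_r(p)$ is nonincreasing and left-continuous. The common-fee revenue $p\sum_{r<n}P_r(p)$ is therefore upper semicontinuous on $[0,c]$ and has a maximizer.
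\end{proof}

\section{Static pricing for binary priors}
\label{sec:binary}

We return to a single selection and allow the priors to differ. Our guarantee is unaffected by the number of binary alternatives, and it places no restriction on the prior of alternative $1$.

\begin{theorem}[Static surplus guarantee]
\label{thm:main}
Suppose that all but $d$ of the alternatives $2,\ldots,n$ are binary. Some static fee vector earns at least $\Delta/(1+\ln(d+2))$. In particular, for binary priors,
\[
\OPT_{\st}\ge\frac{\Delta}{1+\ln2}.
\]
\end{theorem}

\begin{theorem}[A limit on all static fees]
\label{thm:upper}
For every $\alpha>e/(2e-1)$, there is an instance with binary priors and $\OPT_{\st}<\alpha\Delta$.
\end{theorem}

\begin{theorem}[A polynomial-time $2$-approximation]
\label{thm:half}
For binary priors with rational endpoints and probabilities, a static fee vector earning at least $\Delta/2$ can be computed deterministically in polynomial time.
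\end{theorem}

\subsection{Recursive fees}

Let the \emph{core} $K$ consist of alternative $1$ and the $d$ other nonbinary alternatives. Fix a revenue target $p>0$. Write $f(y)=J(\{1,\ldots,n\},y)$ for the buyer's utility when the search starts with fallback $y$. We choose fees satisfying
\begin{equation}
p_i=p\quad(i\in K),\qquad
p_i=\theta_i\bigl(f(h_i)-m\bigr)\quad(i\notin K).
\label{eq:fees}
\end{equation}
Although $f$ depends on the fees, this definition is not circular. Put
\[
S_y=K\cup\{j\notin K:h_j>y\}.
\]
By~\eqref{eq:irrelevant}, $f(y)=J(S_y,y)$. Thus $f(h_i)$ involves only the core and the alternatives with strictly larger high values, and the fees can be set in decreasing order of $h_i$. They are finite, and they are nonnegative because $f(y)\ge\max\{m,y\}$.

A fee outside the core takes away the entire benefit of good news, including the later purchases that the news makes worthwhile. A profitable search must therefore begin elsewhere.

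\begin{lemma}[Profitable search starts in the core]
\label{lem:core}
If $f(y)>\max\{m,y\}$, every optimal policy from the state $(S_y,y)$ begins by buying a core report.
\end{lemma}

\begin{proof}
Stopping gives $\max\{m,y\}$ and is not optimal. By monotonicity and~\eqref{eq:low}, first buying $i\in S_y\setminus K$ gives at most
\[
\theta_if(h_i)+(1-\theta_i)f(y)-p_i
=\theta_im+(1-\theta_i)f(y)<f(y).\qedhere
\]
\end{proof}

\subsection{The cost of finding the best alternative}

If the fees miss their target, the reports outside the core must be cheap in aggregate. To see this, we exhibit an optimal response that buys them in a deliberately wasteful order. A high outcome may interrupt this sequence of sales, but the seller is then compensated by the sale of a core report.

\begin{lemma}[Efficient search is inexpensive]
\label{lem:cost}
If the fees~\eqref{eq:fees} satisfy $R(\mathbf p)<p$, then optimal utility is $m$, and some efficient policy has expected payment less than $(d+2)p$.
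\end{lemma}

\begin{proof}
If $f(0)>m$, Lemma~\ref{lem:core} gives an optimal policy that pays $p$ immediately. Hence $f(0)=m$. Every policy with utility $m$ is consequently optimal, and its expected payment is less than $p$. Define
\[
H=\{i\notin K:f(h_i)=h_i\},\qquad
M=\{i\notin K:f(h_i)>\max\{m,h_i\}\}.
\]
Every other alternative outside $K$ has $f(h_i)=m$, so its report is free.

Begin with the following policy. Inspect $H$ in decreasing order of high values and select the first alternative that is high. If there is none, select alternative $1$ blindly. Since $\theta_ih_i-p_i=\theta_im$ on $H$, backward induction shows that its utility is $m$. Denote its expected payment by $\rho_0$.

Now process the members of $M$ in decreasing order of high values, placing each at the \emph{front} of the current policy. The new policy buys report $i$. After a low outcome, it ignores $i$ and runs the previous policy. After a high outcome, it runs an optimal policy for $(S_{h_i},h_i)$. This is feasible because the previous policy does not involve $i$. Indeed, it involves only $K$, $H$, the members $j\in M$ already processed, and the sets $S_{h_j}$ with $h_j\ge h_i$.

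The new policy has utility $\theta_if(h_i)+(1-\theta_i)m-p_i=m$. By Lemma~\ref{lem:core}, it pays at least $p$ after a high outcome. If the previous policy pays $\rho<p$ in expectation, the new one therefore pays at least
\[
p_i+\theta_ip+(1-\theta_i)\rho\ge p_i+\rho.
\]
The final policy also has utility $m$, so
\[
\rho_0+\sum_{i\in M}p_i<p.
\]

Finally, consider the policy that buys every report outside $H$, inspects $H$ in decreasing order until its first high outcome, and selects the best revealed value. No uninspected alternative can be better, so this policy is efficient. Its expected payment is $(d+1)p+\sum_{i\in M}p_i+\rho_0<(d+2)p$.
\end{proof}

\subsection{The approximation guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\Delta>0$, and use the fees~\eqref{eq:fees} with $p=\Delta/(1+\ln(d+2))$. If $R(\mathbf p)\ge p$, we are done. Otherwise, Lemmas~\ref{lem:cost} and~\ref{lem:discount} with $s_0=1/(d+2)$ give
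\[
p\bigl(1+\ln(d+2)\bigr)=\Delta<p+\ln(d+2)\sup_{s_0\le s\le1}R(s\mathbf p).
\]
Some discounted vector thus earns more than $p$.
\end{proof}

Both the evaluation of $f$ and the choice of the discount involve the buyer's optimization problem. For Theorem~\ref{thm:half}, we replace $f$ by the utility obtainable from report $1$ alone, set the target to $\Delta/2$, and apply no discount. The buyer may now keep some surplus, but a high outcome that interrupts a profitable search still triggers the sale of report $1$. Appendix~\ref{app:half} gives the fees and their analysis.

\subsection{An instance that limits every fee vector}

Theorem~\ref{thm:upper} uses two lotteries, each with mean $1$ and a tiny chance of a large prize. Many modest alternatives accompany them. Their maximum $Z$ has density approximately $1/z$ on $[1/e,1]$, so the surplus is about $1+\E[Z]\approx2-1/e$.

Suppose the dearer lottery report costs $x\le1$. The buyer can inspect one lottery and keep the other blind, which secures a surplus of about $1-x$. Moreover, a modest alternative is selected only after both lotteries have been ruled out, and the last of these inspections is worthwhile only if that alternative is worth about $x$ or more. Revenue is therefore at most approximately
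\[
1+\E[Z;Z\ge x]-(1-x),
\]
where $\E[V;A]$ denotes $\E[V\mathbf 1_A]$. The distribution of $Z$ keeps this expression at most $1$ for every $x$. Appendix~\ref{app:upper} makes the argument exact, allowing arbitrary fees on the modest alternatives and arbitrary inspection orders.

\section{The exact static--adaptive revenue gap}
\label{sec:gap}

An adaptive seller announces a rule under which fees depend on the inspection history. Let $\OPT_{\dyn}$ be the optimal revenue of such a seller. Let $G_n$ be the supremum of $\OPT_{\dyn}/\OPT_{\st}$ over instances with $n$ alternatives and $\Delta>0$. Zhang, Liu, and Wang prove that $\OPT_{\dyn}=\Delta$ and that $G_n\le1+\ln n$~\cite[Proposition~5.2 and Theorem~5.1]{zhang2026}. Their lower bound, from exponential priors, matches the leading term as $n$ grows. For $n=2$ it gives $e/2\approx1.359$, against the upper bound $1.693$.

\begin{theorem}[Exact adaptivity gap]
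\label{thm:gap}
For every $n\ge2$, we have $G_n=1+\ln n$. The supremum is unchanged if the priors are required to be identical and bounded.
\end{theorem}

By Theorem~\ref{thm:uniform}, identical priors let us restrict attention to a common fee $p$. We design the prior so that demand is close to $\min\{n,1/p\}$ on $(0,1]$. No fee then earns much more than $1$, while the area under the demand curve is close to $1+\ln n$. A rare but very poor outcome pulls the mean down to the bottom of the remaining support, which makes blind selection almost irrelevant once search has begun. The construction is in Appendix~\ref{app:gap}.

Taking $n=d+1$ shows that, for $d\ge1$, the factor $1+\ln(d+2)$ in Theorem~\ref{thm:main} cannot be replaced by anything below $1+\ln(d+1)$. It is therefore optimal up to an additive $1/(d+1)$.

\section{Discussion and conclusion}
\label{sec:discussion}

The worst-case cost of fixing fees in advance is governed by the number of nonbinary alternatives. In our bound, all binary alternatives outside the core together count as one additional report. When priors are identical, a single fee suffices however many alternatives the buyer selects.

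Two questions remain for binary priors. The worst-case value of $\Delta/\OPT_{\st}$ lies between $2-1/e\approx1.632$ and $1+\ln2\approx1.693$, and we have not closed this interval. Our polynomial-time algorithm attains only the factor $2$, so it would also be useful to implement the recursive fees and their discount efficiently.

\begin{thebibliography}{10}
\small
\bibitem{balcan2008}
M.-F. Balcan, A. Blum, and Y. Mansour. Item pricing for revenue maximization. In \emph{EC}, 2008.
\bibitem{beyhaghi2023}
H. Beyhaghi and L. Cai. Pandora's problem with nonobligatory inspection: Optimal structure and a PTAS. In \emph{STOC}, 2023.
\bibitem{beyhaghi2026}
H. Beyhaghi, T. Han, and A. Luqman. Multi-selection Pandora's problem with nonobligatory inspection: A PTAS and a structural separation. arXiv:2612.07825, 2026.
\bibitem{beyhaghi2019}
H. Beyhaghi and R. Kleinberg. Pandora's problem with nonobligatory inspection. In \emph{EC}, 2019.
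\bibitem{chawla2026}
S. Chawla, D. Christou, T. Dang, and Z. Huang. Pricing Pandora's boxes: Revenue maximization in sequential information acquisition. arXiv:2607.23359, 2026.
\bibitem{chawla2019}
S. Chawla, Y. Teng, and C. Tzamos. Buy-many mechanisms are not much better than item pricing. In \emph{EC}, 2019.
\bibitem{doval2018}
L. Doval. Whether or not to open Pandora's box. \emph{Journal of Economic Theory}, 175:127--158, 2018.
\bibitem{fu2023}
H. Fu, J. Li, and D. Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{STOC}, 2023.
\bibitem{weitzman1979}
M. L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3):641--654, 1979.
\bibitem{zhang2026}
S. Zhang, B. Liu, and Z. Wang. Pricing information in search with nonobligatory inspection. arXiv:2610.34369, 2026.
\end{thebibliography}

\appendix

\section{Proof of the discount bound}
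\label{app:discount}

\begin{proof}[Proof of Lemma~\ref{lem:discount}]
For a policy $\tau$, let $W_\tau$ be its expected selected value and $C_\tau\le\sum_ip_i$ its expected payment at $\mathbf p$. Optimal utility at $s\mathbf p$ is $U(s)=\sup_\tau(W_\tau-sC_\tau)$, a convex Lipschitz function. Wherever $U$ is differentiable, every optimal policy has $C_\tau=-U'(s)$, so $R(s\mathbf p)=-sU'(s)$. The hypotheses give $U(1)=m$ and $U(s_0)\ge m+\Delta-s_0C$. Thus
\[
\Delta-s_0C\le U(s_0)-U(1)=\int_{s_0}^1\frac{R(s\mathbf p)}{s}\,ds
\le\ln(1/s_0)\sup_{s_0\le s\le1}R(s\mathbf p).\qedhere
\]
\end{proof}

\section{Proof of the revenue formula for several selections}
\label{app:uniform}

\begin{proof}[Proof of Proposition~\ref{prop:revenue}]
We first repeat the exchange of~\cite[Lemma~3.2]{zhang2026}, which does not depend on $k$. Suppose a seller-favorable optimal continuation starts with report $j$, and later buys a report $i$ with $p_i\le p_j$ with probability $\alpha$. Swapping the two labels preserves the distribution of selected values and saves $(p_j-p_i)(1-\alpha)\ge0$. Optimality forces this saving to be zero, so the swap preserves revenue too. Applying it at successive histories, we may assume that inspection follows the order $1,\ldots,n$.

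At any history, list the revealed values together with one copy of $\mu$ per uninspected alternative. The stopping payoff is the sum of the $k$ largest entries. Just before step $j$, let $b_j$ be the $k$th largest of the $n-1$ entries other than that of $j$. As a function of $j$'s entry $x$, the stopping payoff is a constant plus $\max\{x,b_j\}$. Inspection therefore raises it in expectation by $w(b_j)$, where
\[
w(b)=\E[\max\{X,b\}]-\max\{\mu,b\}
=\begin{cases}\E[(b-X)^+],&b\le\mu,\\ \E[(X-b)^+],&b\ge\mu.\end{cases}
\]
A policy that stops after $T$ inspections has utility
\begin{equation}
k\mu+\E\sum_{j=1}^T\bigl(w(b_j)-p_j\bigr).
\label{eq:telescoping}
\end{equation}

Call step $j$ \emph{active} if $w(b_j)\ge p_j$. This depends only on the first $j-1$ values. A step with $p_j=0$ is always active, and a step with $p_j>c$ never is. For $0<p_j\le c$, the step is active exactly when $\ell(p_j)\le b_j\le g(p_j)$. Since $\mu$ lies in this interval, the condition says that the first $j-1$ draws include fewer than $k$ good and fewer than $n-k$ bad ones at fee $p_j$. Its probability is $P_{j-1}(p_j)$.

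As $j$ grows, the interval shrinks and draws accumulate. On every realization, the active steps thus form an initial segment. Inspecting exactly this segment maximizes the sum in~\eqref{eq:telescoping} pointwise, and going beyond it makes the sum strictly smaller. This rule is therefore optimal and pays the most among optimal stopping rules. Adding its expected payments gives the formula.
\end{proof}

\section{Proofs for binary priors}

\subsection{The polynomial-time scheme}
\label{app:half}

We use Weitzman's rule~\cite{weitzman1979}. Give a report with fee $p_i>0$ the index $g_i$ solving $\E[(X_i-g_i)^+]=p_i$. When blind selection is unavailable, it is optimal to buy a report of largest remaining index while that index exceeds the current fallback, and to stop otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Assume $\Delta>0$. Set $p=\Delta/2$, $t=\max_{i\ge2}\mu_i$, and
\[
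\phi(y)=\max\bigl\{m,\ y,\ \E[\max\{X_1,y\}]-p\bigr\}-m.
\]
This function is nonnegative and nondecreasing. Charge $p$ for report $1$. If $\phi(t)>0$, withhold all other reports. Since $t\le m$, buying report $1$ is then strictly better than stopping, and revenue is $p$.

Otherwise, let $T=\{i\ge2:\phi(h_i)>0\}$. Charge $p_i=\theta_i\phi(h_i)$ for $i\in T$ and withhold the remaining reports. Sorting the endpoints gives $\Delta$, and hence all fees, in polynomial time. We have $\phi(l_i)=0$ for all $i\ge2$, and $h_i>t$ for $i\in T$. For $S\subseteq T$, put $\Phi(S)=\E[\max_{i\in S}\phi(X_i)]$, with $\Phi(\varnothing)=0$. Then
\[
\Phi(T)=\E\bigl[\phi(\max\nolimits_{i\ge2}X_i)\bigr]\ge\Delta-p=p.
\]

\emph{After a high outcome.}
Suppose report $1$ is unbought and the fallback is $h_i$ for some $i\in T$. We claim that either continuation utility is $h_i$, or it is optimal to buy report $1$ next. Blind choices other than $1$ are dominated because $h_i>t$. Every $j\in T$ has index at most $m$, because $p_j\ge\E[(X_j-m)^+]$.

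If $h_i\ge m$, the blind choice of $1$ is dominated too, and Weitzman's rule either stops or buys report $1$. If $h_i<m$, then $\phi(h_i)>0$ means $\E[\max\{X_1,h_i\}]-p>m$. Inspecting $1$ then beats selecting it blindly, now and at every later history, so Weitzman's rule again applies. The same inequality gives $\E[(X_1-m)^+]>p$. Report $1$ thus has index above $m$ and is bought first. This proves the claim.

\emph{Before any high outcome.}
Suppose exactly the reports in $T\setminus S$ have been bought, and all were low. Let $u(S)\ge m$ and $\rho(S)$ be the continuation utility and revenue. We prove by induction on $|S|$ that
\[
\rho(S)\ge\min\{p,\Phi(S)\}.
\]
This is trivial for $S=\varnothing$.

If $u(S)=m$, inspect $S$ in decreasing order of high values. At the first high outcome $h_i$, take the best of the three options defining $\phi$, which is worth $m+\phi(h_i)$. If no outcome is high, select $1$ blindly. This policy has utility $m$, so it is optimal. Its expected payment for reports in $S$ is $\Phi(S)$.

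If $u(S)>m$, an optimal continuation starts with a purchase. If it buys report $1$, we are done. Suppose it buys $i\in S$. Were the continuation utility after a high outcome equal to $h_i$, then $\phi(h_i)\ge h_i-m$ and~\eqref{eq:low} would give $u(S)\le\theta_im+(1-\theta_i)u(S)<u(S)$. By the claim, it is therefore optimal to buy report $1$ after a high outcome, and
\[
\rho(S)\ge p_i+\theta_ip+(1-\theta_i)\rho(S\setminus\{i\})
\ge p_i+\min\{p,\Phi(S\setminus\{i\})\}\ge\min\{p,\Phi(S)\}.
\]
The last step uses $\Phi(S)\le\Phi(S\setminus\{i\})+\E[\phi(X_i)]$ and $\E[\phi(X_i)]=p_i$. Taking $S=T$ gives revenue at least $p$.
\end{proof}

\subsection{The upper bound}
\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $N\ge2$ and $0<\varepsilon\le1/2$. Alternatives $1$ and $2$ each equal $1/\varepsilon$ with probability $\varepsilon$ and zero otherwise. For $j=1,\ldots,N$, add a \emph{modest} alternative that equals $e^{-j/N}$ with probability $1/(N-j+1)$ and zero otherwise.

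The maximum $Z$ of the modest values is uniform on $\{e^{-j/N}:1\le j\le N\}$. Since $N^{-1}\sum_{j=1}^re^{-j/N}\le1-e^{-r/N}$, we have
\begin{equation}
\E[Z;Z\ge v]\le(1-v)^+\qquad\text{for every real }v.
\label{eq:tail}
\end{equation}
Also, $e^{r/N}\le r+1$ for integers $0\le r<N$. Every modest mean is therefore at most $1/e\le Z$. Thus $m=1$ and
\[
\Delta=1-\varepsilon+(1-\varepsilon)^2\E[Z]\le2.
\]
This tends to $2-1/e$ as $N\to\infty$ and $\varepsilon\to0$.

Fix any fees, and label the two lotteries so that $x=p_2\ge p_1$. Take a deterministic seller-favorable optimal policy. We may assume that it stops on seeing $1/\varepsilon$, the largest possible value. The buyer could stop at once, or buy report $1$ and keep $2$ as a blind fallback. Optimal utility therefore satisfies
\begin{equation}
U\ge\max\{1,2-\varepsilon-p_1\}\ge1-\varepsilon+(1-x)^+.
\label{eq:rent}
\end{equation}

Let $A$ be the event that report $2$ is bought. On $A$, consider the run in which $X_2=0$. Let $Y$ be its final stopping payoff and $C$ its total payment after report $2$. All of $A$, $Y$, and $C$ are determined by the values other than $X_2$. Averaging over $X_2$, the net payoff from the purchase of report $2$ onward is $1-x+(1-\varepsilon)(Y-C)$.

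The buyer could postpone this purchase and continue as though $X_2=0$. When that run stops, the buyer can either select $2$ blindly or buy its report and take the better option. The resulting payoff is $-C+\max\{1,\,1-x+(1-\varepsilon)Y\}$, a gain of at least $(x-Y)^+-\varepsilon C$. By optimality,
\begin{equation}
\E[(x-Y)^+;A]\le\varepsilon\,\E[C;A]\le\frac{\varepsilon R(\mathbf p)}{1-\varepsilon}\le4\varepsilon.
\label{eq:postpone}
\end{equation}
If $x=\infty$, then $A$ is null and this bound is trivial.

A modest alternative is worth less than $1$, so it is selected only after both lotteries have been revealed to be zero. In that case $A$ occurs and the stopping payoff is $Y$. Moreover $Y\le Z\le1$, whether the selection is blind or not. Put $\delta=2\sqrt\varepsilon$. By~\eqref{eq:tail}, \eqref{eq:postpone}, and Markov's inequality, modest selections contribute at most
\[
\E[Z;Z\ge x-\delta]+\Prb[A,\ Y<x-\delta]
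\le(1-x)^++\delta+\frac{4\varepsilon}{\delta}=(1-x)^++4\sqrt\varepsilon
\]
to the expected selected value. The lotteries contribute at most $\E[X_1+X_2]=2$. Subtracting~\eqref{eq:rent} yields $R(\mathbf p)\le1+\varepsilon+4\sqrt\varepsilon$ for every fee vector. Hence $\limsup\OPT_{\st}/\Delta\le1/(2-1/e)=e/(2e-1)$.
\end{proof}

\section{Proof of the exact revenue gap}
\label{app:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By the two results of~\cite{zhang2026} stated in Section~\ref{sec:gap}, it suffices to make $\Delta/\OPT_{\st}$ approach $1+\ln n$.

Let $Q(q)=\sum_{r=0}^{n-1}q^r$ and fix $1<L<n$. For $v\in[0,1]$, define $q(v)\in[0,1)$ and $\gamma(v)$ by
\[
Q(q(v))=\min\{L,1/v\},\qquad \gamma(v)=\int_v^1\frac{dw}{1-q(w)}.
\]
The function $q$ is continuous and nonincreasing, with $q(1)=0$ and $q(0)<1$. Hence $\gamma$ decreases strictly from a finite value $\gamma(0)$ to $0$. Let $W$ take values in $[0,\gamma(0)]$, with $\Prb[W\le\gamma(v)]=q(v)$ for $0<v\le1$ and the remaining mass at $\gamma(0)$. Integrating tails with the substitution $y=\gamma(w)$ gives
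\[
\E[(W-\gamma(v))^+]=v,\qquad
\E[\max_{i\le n}W_i]=\int_0^1\frac{1-q(w)^n}{1-q(w)}\,dw=1+\ln L,
\]
where the $W_i$ are independent copies of $W$. In particular, $\E[W]=1$.

Fix $0<\eta<1$ and put $D=(1-\eta)/\eta$. Let the common prior $X$ equal $0$ with probability $\eta$ and $D+W$ otherwise. Its mean is $(1-\eta)(D+1)=D$, and $c=\E[(X-D)^+]=1-\eta$.

A common fee $(1-\eta)v$ with $0<v\le1$ has upper threshold $D+\gamma(v)$. A draw is at most this threshold with probability $\eta+(1-\eta)q(v)$. By Proposition~\ref{prop:revenue} with $k=1$, and since $Q'\le n^2$ on $[0,1]$, this fee earns at most
\[
v\,Q\bigl(\eta+(1-\eta)q(v)\bigr)\le v\,Q(q(v))+n^2\eta\le1+n^2\eta.
\]
Larger common fees earn nothing. Theorem~\ref{thm:uniform} therefore gives $\OPT_{\st}\le1+n^2\eta$.

The maximum of $n$ draws is below $D$ only if all of them are zero. Consequently,
\[
\Delta\ge(1-\eta)^n(1+\ln L)-\eta^nD.
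\]
As $n\ge2$, the last term vanishes when $\eta\to0$. Thus $G_n\ge1+\ln L$, and letting $L\to n$ completes the proof.
\end{proof}

\end{document}
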